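\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assertion}[theorem]{Assertion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\title[Nucleation without detailed balance]{Classical nucleation theory for non-reversible stochastic reaction--diffusion equations with periodic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ solve
\[
du=[\Delta u+f_h(u)]\,dt+\sqrt{2\epsilon}\,\sigma(u)\,(k*d\mc W_t)
\]
on a large torus of dimension $d\ge2$, where $f_h$ is bistable and the noise is coloured or multiplicative. Detailed balance fails, and no formula is known for the stationary state. We prove that, as the two phases approach coexistence, the nucleation barrier satisfies
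\[
\Gamma_h=[1+o(1)]\,\frac ST\,\omega_d\Big(\frac{d-1}{c_h}\Big)^{d-1}.
\]
Here $c_h$ and $S$ are the speed and the tension of the planar front, and $T$ is the variance of the noise along its translation mode. The result holds whenever $T\ge(1-\eta_d)\sup\sigma^2$, where $\eta_d>0$ depends only on the dimension. In this range it confirms a prediction of the physics literature. For smooth $k$, the nucleation time is $\exp\{[\Gamma_h+o(1)]/\epsilon\}$.
\end{abstract}

\maketitle

\section{Introduction}

Most sharp results on metastability rest on a formula for the stationary state \cite{BH}. Landim and Maura \cite{LM} recently obtained the $\Gamma$-expansion of the level two rate functional for non-reversible diffusions on the circle, where such a formula still exists. They single out, as the main open problem of the area, diffusions in dimension $d\ge2$ whose stationary state is unknown, and they propose to approach it through the analysis of rate functionals.

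In finite dimension, the Freidlin--Wentzell theory \cite{FW} expresses the exponential order of a transition time as the value of a control problem. Nectoux \cite{Ne} has now established the prefactor predicted in \cite{BR}, for drifts with a smooth transverse decomposition, in which case this value is known in advance. For spatially extended systems no such decomposition is available, and the exponent itself is the unknown.

Consider the infinite-dimensional diffusion
\begin{equation}\label{spde}
du=[\Delta u+f_h(u)]\,dt+\sqrt{2\epsilon}\,\sigma(u)\,(k*d\mc W_t)
\end{equation}
on a $d$-dimensional torus. The reaction term $f_h$ has two stable zeros $\pm1$, and the phase $+1$ invades the phase $-1$ at a small speed $c_h$. If the noise is white and additive, the dynamics is formally reversible and the barrier is a difference of free energies \cite{FJ,KORV}. The isoperimetric inequality then yields the formula of classical nucleation theory: the barrier is asymptotic to $S\omega_dR_h^{d-1}/\sigma^2$, where $S$ is the surface tension, $\omega_d$ the volume of the unit ball and $R_h=(d-1)/c_h$ the critical radius. The corresponding theorem for the planar Ising model is due to Schonmann and Shlosman \cite{SS}.

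Cates and Nardini \cite{CN} argued, for active fluids, that this formula survives the loss of detailed balance, with an effective temperature. For non-conserved fields such as \eqref{spde}, the prediction was derived formally and tested numerically in \cite{CZNC,ZCCN}; see also \cite{LBS}. On the mathematical side, the sharp interface limit of the action of non-reversible lattice gases was computed in \cite{BBP,KT} for smoothly moving interfaces. Computations of this kind do not bound the barrier from below, since that requires an estimate valid for every path.

In this article we prove such an estimate. Let $T$ be the variance of the noise in the direction which translates the planar front, and let $T_{\max}=\sup\sigma^2$. Theorems \ref{mt1} and \ref{mt2} state that:
\begin{itemize}
\item For every noise, the barrier $\Gamma_h$ lies asymptotically between the classical values at the temperatures $T_{\max}$ and $T$.
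\item If $T\ge(1-\eta_d)T_{\max}$, where $\eta_d>0$ depends only on $d$, then $\Gamma_h$ is asymptotic to the classical value at the temperature $T$.
\item The nucleation time is $\exp\{[\Gamma_h+o(1)]/\epsilon\}$.
\end{itemize}
The second statement is the main one. The noise is kept fixed as $h\to0$, so the formula is exact and is not a term of an expansion around equilibrium. We know of no earlier proof of the classical formula for a spatially extended system without detailed balance in dimension $d\ge2$.

The difficulty is the following. Besides moving an interface slowly, the noise can create a pair of interfaces along a whole hypersurface in a time of order one \cite{KORV}. The cost is proportional to the area, hence comparable with the barrier. In the reversible case every way of producing energy has the same minimal price. Here slow motions pay $1/T$ per unit of energy, while fast ones are only known to pay $1/T_{\max}$. One has to show that cheaply produced area cannot be converted into volume.

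To this end we construct a subsolution of the Hamilton--Jacobi equation for the quasi-potential, a device familiar from \cite{FW,MFT}. It charges the price $1/T$ for the area of the ball having the same volume as the droplet, and a lower price for the isoperimetric deficit. A corrector accounts for the deformation of the front by the optimal noise. The subsolution property reduces to a curvature inequality for nearly spherical sets.

The constant $\eta_d$ is not explicit, and we make no claim on the exact value of the limit when $T<(1-\eta_d)T_{\max}$. Anisotropic noise, systems of equations and the prefactor are not treated.

\section{Notation and Results}

This section describes the model and contains the statements of the theorems.

\subsection*{The diffusion process}
Fix $d\ge2$ and let $\bb T_L=(\bb R/L\bb Z)^d$. In \eqref{spde}, $\mc W$ is a cylindrical Wiener process on $L^2(\bb T_L)$, and $h\ge0$ is a small parameter.

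\smallskip\noindent{\bf Condition H:} Each $f_h\in C^2(\bb R)$ has polynomial growth, and $f_h(u)$, $f_h'(u)$ are continuous in $(h,u)$. The zeros of $f_h$ are $-1<\theta_h<1$, with $f_h'(\theta_h)>0$, and $f_h'\le-b_0<0$ on $\{|u|\ge1\}$. The integral $\int_{-1}^1f_h$ vanishes for $h=0$ and is positive for $h>0$. The function $\sigma\colon\bb R\to(0,\infty)$ is bounded and Lipschitz. The kernel $k$ is a rotation invariant probability measure on $\bb R^d$ with compact support.
\smallskip

By \cite{FM}, there is a unique speed $c_h$ and a unique profile $\varphi_h$ such that
\[
\varphi_h''+c_h\varphi_h'+f_h(\varphi_h)=0,\qquad\varphi_h'<0,\qquad\varphi_h(\mp\infty)=\pm1,\qquad\varphi_h(0)=0 .
\]
For $h>0$ the speed is positive, and it vanishes as $h\to0$. Let $R_h=(d-1)/c_h$. We always assume that the side $L=L_h$ of the torus satisfies $L_h/R_h\to\infty$.

Denote by $k_1$ the one-dimensional marginal of $k$, and set
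\begin{equation}\label{ST}
S=\int_{\bb R}(\varphi_0')^2,\qquad T=\frac1S\int_{\bb R}\big(k_1*[\sigma(\varphi_0)\varphi_0']\big)^2,\qquad T_{\max}=\sup\sigma^2 .
\end{equation}
Clearly, $0<T\le T_{\max}$.

\subsection*{The nucleation barrier}
A \emph{controlled path} on $[0,t]$ is a solution of
\begin{equation}\label{ctrl}
\partial_tu=\Delta u+f_h(u)+\sigma(u)\,(k*g)
\end{equation}
such that $\partial_tu$, $\Delta u$, $f_h(u)$ and $g$ belong to $L^2((0,t)\times\bb T_L)$. Its \emph{cost} is $\frac14\int_0^t\!\int g^2$. Fix $\theta_*\in(\theta_0,1)$ and let $\mc O=\{u:\operatorname{ess\,inf}u>\theta_*\}$. The barrier $\Gamma_h$ is the infimum of the cost over all controlled paths, of any duration, which start at $u\equiv-1$ and end in $\mc O$. This definition also makes sense for white noise, $k=\delta_0$.

\begin{theorem}\label{mt1}
Assume condition {\rm H}. Then
\begin{equation}\label{two}
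\frac{S\,\omega_d}{T_{\max}}\le\liminf_{h\to0}\frac{\Gamma_h}{R_h^{d-1}}\le\limsup_{h\to0}\frac{\Gamma_h}{R_h^{d-1}}\le\frac{S\,\omega_d}T .
\end{equation}
Moreover, there exists $\eta_d>0$, depending only on $d$, such that
\begin{equation}\label{main}
\lim_{h\to0}\frac{\Gamma_h}{R_h^{d-1}}=\frac{S\,\omega_d}T\qquad\text{whenever}\quad T\ge(1-\eta_d)\,T_{\max}.
\end{equation}
\end{theorem}

If $k$ has a smooth density, \eqref{spde} defines a Markov process on $C(\bb T_L)$. Let $\tau_\epsilon$ be the hitting time of $\mc O$ for the process started at $u\equiv-1$.

\begin{theorem}\label{mt2}
Assume condition {\rm H} and that $k$ has a smooth density. For every small $h>0$, $\epsilon\log\tau_\epsilon$ converges to $\Gamma_h$ in probability as $\epsilon\to0$.
\end{theorem}

\begin{remark}
For $f_h(u)=(1-u^2)(u+h)$ one has $\varphi_h(y)=-\tanh(y/\sqrt2)$, $c_h=\sqrt2\,h$ and $S=2\sqrt2/3$. If $\sigma\equiv1$ and $k\ne\delta_0$, then $T<T_{\max}$, and \eqref{main} applies as soon as the range of $k$ is below a constant depending only on $d$. If $k=\delta_0$, then $T=\frac34\int_{-1}^1\sigma(u)^2(1-u^2)\,du$. The hypothesis of \eqref{main} concerns only this average, so $\sigma$ may be arbitrarily small in the two phases.
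\end{remark}

\begin{remark}
A non-gradient term $\lambda(u)|\nabla u|^2$ in the drift, as in the active model A of \cite{CZNC}, is removed by the substitution $\tilde u=\Theta(u)$, where $\Theta''=\lambda\Theta'$ and $\Theta(\pm1)=\pm1$. This multiplies $f_h$ and $\sigma$ by $\Theta'$. Theorem \ref{mt1} thus covers such equations when the new coefficients meet its hypotheses.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec3} collects estimates on the planar front, and Section \ref{sec4} contains the upper bound. Sections \ref{sec5} and \ref{sec6} provide the analytic and the geometric input for the lower bound, which is proved in Section \ref{sec7}. Theorem \ref{mt2} is proved in Section \ref{sec8}.

\section{The planar front}\label{sec3}

In this section we split the reaction term into a balanced part and a tilt, and we define the response of the front to the noise. The index $h$ is often omitted. Up to Section \ref{sec7}, constants denoted by $C$ do not depend on $h$ or $L$, and those denoted by $C_d$ depend only on $d$.

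Define $n=n_h$ by $n(\varphi(y))=-\varphi'(y)$, and $n(u)=0$ for $|u|\ge1$. The equation for $\varphi$ reads $nn'=cn-f$ on $(-1,1)$. Let $W=n^2/2$ on $[-1,1]$, and extend $W$ to $\bb R$ by $W'=-f$. Then $W\ge0$ and
\begin{equation}\label{split}
f=-W'+c\,n .
\end{equation}

\begin{lemma}\label{front}
As $h\to0$, $c_h\to0$, $n_h\to n_0$ uniformly and $\varphi_h\to\varphi_0$ in $C^1_{\rm loc}$. There are $C,s_0>0$ such that, for small $h$ and $|u|<1$,
\[
C^{-1}(1-|u|)\le n(u)\le C(1-|u|),\qquad|n'(u)|\le C,
\]
and $-u\,W'(u)\ge C^{-1}(1-|u|)$ if $|u|\ge1-2s_0$.
\end{lemma}

\begin{proof}
We have $W(u)=-\int_{-1}^uf+c\int_{-1}^un$. For $u=1$ this gives $c\int n=\int f$, so $c\ge0$ and $W(u)\ge-\int_{-1}^uf$. Hence $\int n$ is bounded below, and $c\to0$. The function $\bar n(u)=\max_{[-1,u]}n$ satisfies $\bar n^2\le C(1+u)^2+2c(1+u)\bar n$, so $n\le C(1+u)$. Also $W(u)\le\int_u^1f\le C(1-u)^2$. This proves the upper bound on $n$ and the uniform convergence. The bound on $W'$ follows from \eqref{split}. Together with the convergence, it yields the lower bound on $n$. Finally, $n'=c-f/n$ and $\varphi'=-n(\varphi)$.
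\end{proof}

Define $\psi=\psi_h$, vanishing outside $(-1,1)$, by
\[
\psi(\varphi(y))=\sigma(\varphi(y))\,\big[k_1*k_1*(\sigma n)(\varphi)\big](y),
\]
and set
\[
S_h=\int_{-1}^1n,\qquad T_h=\frac1{S_h}\int_{-1}^1\psi,\qquad m=\psi-T_h\,n .
\]
By Lemma \ref{front}, $n(\varphi(y+y'))\le e^{C|y'|}n(\varphi(y))$ and $n(\varphi(y))\le Ce^{-|y|/C}$. It follows that $\psi$ and $m$ are Lipschitz, uniformly in $h$, and that
\begin{equation}\label{psi}
|\psi|+|m|\le Cn,\qquad\int_{-1}^1m=0,\qquad S_h\to S,\qquad T_h\to T .
\end{equation}
The function $m(\varphi)$ is the component of $\psi(\varphi)$ orthogonal to $n(\varphi)$ in $L^2(\bb R)$. Therefore,
\begin{equation}\label{m2}
\int_{-1}^1\frac{m^2}n\,du=\int_{\bb R}m(\varphi)^2\,dy\le\int_{\bb R}\psi(\varphi)^2\,dy\le T_{\max}^2\,S_h .
\end{equation}

\section{The upper bound}\label{sec4}

The upper bound is obtained by growing a spherical droplet. As $k*$ need not be invertible, we prescribe the control and bound the resulting path from below.

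\begin{proposition}\label{upper}
$\limsup_{h\to0}\Gamma_h/R_h^{d-1}\le S\omega_d/T$.
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$. For $R>0$, let $\kappa=(d-1)/R$, $\lambda=\kappa+c$ and $a=(\kappa-c+\eta\lambda)^+/T_h$. Let $R=R(t)$ solve
\[
\dot R=2aT_h-\kappa+c-\eta\lambda/2=|\kappa-c+\eta\lambda|+\eta\lambda/2,\qquad R(0)=R_0 .
\]
In this proof, $o(\cdot)$ refers to $R_0\to\infty$ and $h\to0$, uniformly in $x\in\bb R^d$ and $t\ge0$. Note that $|\dot a|+|\dot\lambda|\le C\lambda^2$.

\smallskip\noindent{\bf Step 1: The profile.} Let $\chi$ be smooth, nondecreasing, constant near $0$, and such that $\chi(s)=s$ for $s\ge1/2$. Set $y=R\,\chi(|x|/R)-R$. Define $\vartheta$ by $\vartheta(0)=0$ and
\[
\vartheta'(y)=\frac2{n(\varphi(y))^2}\int_{-\infty}^y(nm)(\varphi),\qquad\text{so that}\qquad\vartheta''-2n'(\varphi)\vartheta'=2\,\frac mn(\varphi).
\]
By \eqref{psi}, $\vartheta'$ and $\vartheta''$ are bounded. With $Z=y+a\vartheta(y)$ and $v=\varphi(Z)$,
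\[
\partial_tv-\Delta v-f(v)=n(v)\,\big[-\partial_tZ+\Delta Z-n'(v)(|\nabla Z|^2-1)-c\,\big].
\]
For bounded $y$ the bracket equals $\dot R+\kappa-c+2a(m/n)(\varphi(y))+o(\lambda)$. It is $O(\lambda(1+|y|))$ if $|x|\ge R/2$, and $O(1+|y|)$ if $|x|<R/2$, in which case $|y|\ge R/2$. Since $n(v)\le Ce^{-|y|/C}$,
\begin{equation}\label{res}
\partial_tv-\Delta v-f(v)=2a\,\psi(\varphi(y))-\tfrac12\eta\lambda\,n(v)+o(\lambda).
\end{equation}

\smallskip\noindent{\bf Step 2: The control.} Let $g=2a\,k*[(\sigma n)(\varphi(y))\,1\{|y|\le\sqrt R\}]\ge0$, and $\underline u=v-\eta'\lambda$ with $\eta'>0$. On the range of $k*k$, the sphere of radius $R$ differs from a plane by $O(1/R)$. Thus,
\[
\sigma(\underline u)\,(k*g)=2a\,\psi(\varphi(y))+o(\lambda),\qquad\frac14\int g^2\,dx=[1+o(1)]\,a^2\,T_hS_h\,d\omega_dR^{d-1}.
\]
As $f'\le-b_0/2$ near $\pm1$, we have $f(v)-f(\underline u)\le\eta'\lambda\,[Cn(v)-b_0/2]$. Choose $\eta'=\eta/2C$. By \eqref{res}, $\underline u$ is a subsolution of \eqref{ctrl} on $\bb R^d$ for $R_0$ large and $h$ small.

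\smallskip\noindent{\bf Step 3: The cost.} At time $0$, $\underline u\le1$, and $\underline u\le-1$ outside a ball which does not depend on $h$. Let $\chi_1$ be a smooth cut-off equal to $1$ on this ball. For $0\le t\le1$, $-1+2t\chi_1$ is a subsolution if the control is a large multiple of the indicator of a larger ball. So a profile above $\underline u(\cdot,0)$ is reached at a cost bounded in $h$. From then on use $g$.

The control vanishes once $R\ge R_h(1+\eta)/(1-\eta)$. Hence its support fits in the torus, and its periodic extension dominates it. Since $R(t)\to\infty$, the comparison principle shows that the controlled path enters $\mc O$. As $aT_h\le\dot R$, its cost is at most
\[
C(R_0,\eta)+[1+o(1)]\,\frac{S_h}{T_h}\int_0^\infty(\kappa-c+\eta\lambda)^+\,d\omega_dR^{d-1}\,dR .
\]
The integral divided by $R_h^{d-1}$ does not depend on $h$, and tends to $\omega_d$ as $\eta\to0$. Let $h\to0$, $R_0\to\infty$ and $\eta\to0$, in this order.
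\end{proof}

\section{Profiles with small first variation}\label{sec5}

In this section we show that a profile whose energy and first variation have the same order as those of a sphere is locally a planar front at most points. Equipartition of the energy and density bounds under such hypotheses are due to R\"oger and Sch\"atzle \cite{RS} for $d\le3$; see \cite{HT} for critical points and the recent preprint \cite{Wil} for $d\ge4$. We need versions on growing tori and for varying potentials, and we prove them in full.

Let $\la p,q\ra=S_h^{-1}\int_{\bb T_L}pq$, with norm $\|\cdot\|$. For a function $q$ and a set $A$, write $q[A]=S_h^{-1}\int_Aq$. Let $\mc D=\{u\in H^2(\bb T_L):f(u)\in L^2\}$. For $u\in\mc D$ set
\[
e=\tfrac12|\nabla u|^2+W(u),\qquad\xi=W(u)-\tfrac12|\nabla u|^2,\qquad w=-\Delta u+W'(u),\qquad F(u)=e[\bb T_L],
\]
and let $Q_up=\sigma(u)\,k*k*[\sigma(u)p]$ be the covariance of the noise. For every $C^1$ vector field $\zeta$,
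\begin{equation}\label{first}
-\int w\,\zeta\cdot\nabla u=\int\big(e\,\dv\zeta-\nabla u\cdot D\zeta\,\nabla u\big).
\end{equation}
Take $\zeta$ radial and note that $de-|\nabla u|^2=(d-1)e+\xi$. This gives the usual monotonicity inequality for concentric balls $B_r$:
\begin{equation}\label{mono}
\frac d{dr}\log\frac{e[B_r]}{r^{d-1}}\ \ge\ \frac{\xi[B_r]}{r\,e[B_r]}-\frac{(|w||\nabla u|)[B_r]}{e[B_r]} .
\end{equation}

Throughout the section we consider a sequence of numbers $h\to0$, $R\to\infty$, with $L/R\to\infty$, and of functions $u\in\mc D$ such that
\begin{equation}\label{hyp}
F(u)\le CP,\qquad\|w\|^2\le CP/R^2,\qquad\text{where }P=R^{d-1}.
\end{equation}

\begin{proposition}\label{struct}
Assume \eqref{hyp}.
\begin{enumerate}
\item[(a)] $\big\||\nabla u|-n(u)\big\|^2+\int|e-n(u)^2|=o(P)$.
\item[(b)] $\|Q_un(u)-\psi(u)\|^2=o(P)$.
\item[(c)] Let $q=q_h$ be continuous, with $|q|\le Cn$ and $\int_{-1}^1q=0$. If $\chi\colon\bb T_L\to[0,1]$ and $|\nabla\chi|\le C/R$, then $\int\chi\,n(u)q(u)=o(P)$.
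\item[(d)] Fix $\rho\in(0,1)$ and $N\ge1$. Let $A\subset\bb T_L$ be Borel sets such that $e[B_{\rho R}(x)]\le\frac14\exp(-N)\,\omega_{d-1}(\rho R)^{d-1}$ for all $x\in A$. Then
\[
e[A]\le C_d\,(\rho R/N)^2\,w^2[A+B_{\rho R}]+o(P).
\]
\end{enumerate}
\end{proposition}

We first replace $u$ by a smooth function. Quantities associated with it carry the index $U$.

\begin{lemma}\label{reg}
There are functions $U\colon\bb T_L\to[-1,1]$, bounded in $C^{2,1/2}$, with $w_U$ uniformly Lipschitz, such that
\[
\|u-U\|+\|\nabla(u-U)\|+\|w_U\|\le C\|w\|,\qquad\int|e-e_U|+\int|\xi-\xi_U|\le CP/R .
\]
Moreover, with $I_s=\{|U|\le1-s\}$,
\begin{equation}\label{tail}
e_U[I_s^c]\le C(s+R^{-1})P,\qquad|I_s|\le CP/s^2,\qquad0<s<s_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\bar u$ be the truncation of $u$ to $[-1,1]$, and $z=W'(u)1\{|u|>1\}$. As $z$ is a nondecreasing function of $u$, $\la w,z\ra\ge\|z\|^2$. Hence $b_0\|u-\bar u\|\le\|z\|\le\|w\|$, and $\int_{|u|>1}W(u)\le C\|w\|^2$.

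Fix $\Lambda$ larger than the Lipschitz constant of $W'$ on $[-1,1]$. Let $G(u)=\Lambda\bar u-W'(\bar u)$ and $\mc Tu=(\Lambda-\Delta)^{-1}G(u)$. Since $|G|\le\Lambda$, we have $|\mc Tu|\le1$. Furthermore,
\[
(\Lambda-\Delta)(u-\mc Tu)=w-z+\Lambda(u-\bar u),\qquad w_{\mc Tu}=G(u)-G(\mc Tu).
\]
By these identities and Schauder estimates, $U=\mc T\mc Tu$ has the stated regularity and satisfies the first bound. The second follows from the first and the Schwarz inequality, because $W=n^2/2$ on $[-1,1]$ and $n$ is Lipschitz.

For \eqref{tail}, let $\beta(U)=-\operatorname{sign}(U)\min\{1-|U|,\,(s/s_0)(|U|-1+2s_0)^+\}$. Then $|\beta|\le Cn$, $\beta W'\ge0$ and $\beta'\ge-s/s_0$. On $I_s^c$, $\beta'=1$ and $\beta W'\ge W/C$. The identity $\int\beta'(U)|\nabla U|^2+\beta(U)W'(U)=\int w_U\beta(U)$ gives the first bound in \eqref{tail}. The second holds because $W(U)\ge s^2/C$ on $I_s$.
\end{proof}

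The next lemma is an approximate form of Modica's inequality \cite{Mo}. We use a two-point maximum principle, in the spirit of \cite{AX}.

\begin{lemma}\label{modica}
There is $\gamma=\gamma(d)>0$ such that $\int\xi_U^-\le CR^{-\gamma}P$.
\end{lemma}

\begin{proof}
Let $\tau=R^{-1/(8d+8)}$ and $K=\tau^{-4}$. Let $\tilde n(s)$, $|s|\le1$, solve $\tilde n\tilde n'=W'(s)-\tau s\,\tilde n$ with $\tilde n(-1)^2=2(\max n+2)\tau$. For small $\tau$, integration gives $2\tau\le\tilde n^2-n^2\le C\tau$, and hence $|\tilde n'|\le C$. The function $Z=\int_0^Uds/\tilde n(s)$, lifted to $\bb R^d$, has oscillation less than $2\tau^{-1/2}$ and solves
\begin{equation}\label{Z}
\Delta Z=\tau U-w_U/\tilde n(U)+\tilde n'(U)\,(1-|\nabla Z|^2).
\end{equation}

Suppose that $|w_U|\le\tau^4$ on $B_K(0)$. We claim that
\[
Z(x)-Z(y)-|x-y|-2\tau^{-1/2}K^{-2}(|x|^2+|y|^2)\le\tau\qquad\text{for all }x,y .
\]
Otherwise the maximum is attained at two distinct points $x,y\in B_K(0)$. At both of them $\big||\nabla Z|-1\big|\le4\tau^{7/2}$. Translating them together shows that $\Delta Z(x)-\Delta Z(y)\le C\tau^{7/2}$. By \eqref{Z}, $\tau[U(x)-U(y)]\le C\tau^{7/2}$. But $Z(x)-Z(y)>\tau$ implies $U(x)-U(y)\ge\tau^{3/2}$, a contradiction for small $\tau$.

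Thus $Z(x)-Z(0)\le|x|+2\tau$ for $|x|\le1$. For $|x|=\sqrt\tau$ this gives $U(x)-U(0)\le\tilde n(U(0))\sqrt\tau+C\tau$. As $U$ is bounded in $C^2$, $|\nabla U(0)|\le n(U(0))+C\sqrt\tau$, and so $\xi_U^-(0)\le C\sqrt\tau$.

This bound holds at every point outside the $K$-neighborhood of $\{|w_U|>\tau^4\}$. Since $w_U$ is Lipschitz, that neighborhood has volume at most $CK^d\tau^{-4(d+2)}\|w_U\|^2\le CP/R$. By \eqref{tail} with $s=\tau^{1/6}$, $\int\xi_U^-\le C\tau^{1/6}P$.
\end{proof}

\begin{lemma}\label{equi}
$\int|\xi_U|=o(P)$.
\end{lemma}

\begin{proof}
We omit the index $U$. Fix $s$ and let $e_s=e\,1_{I_s}$. By \eqref{tail} and Lemma \ref{modica}, it is enough to show that $\xi^+[I_s]=o(P)$. A ball of radius $2r$ is covered by $C_d$ sets of diameter less than $r$. Hence,
\begin{equation}\label{cover}
\frac1{S_h}\int_{B_{2r}(y)}\frac{e_s(x)\,dx}{e_s[B_r(x)]}\le C_d\qquad\text{for all }y\text{ and }r\le R .
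\end{equation}
Set $b_r(y)=S_h^{-1}\int_{B_r(y)}e_s(x)\,dx/e[B_r(x)]$. Then $e_s[B_r(y)]/e[B_{2r}(y)]\le b_r(y)\le C_d$. By \eqref{cover} and Fubini's theorem, $\int e_s/b_r\le CP$.

For $x\in I_s$, $e[B_1(x)]\ge1/C_s$ because $U$ is Lipschitz, while $e[B_R(x)]\le CR^{d-1}$. Integrate \eqref{mono} over $1\le r\le R$, and then over the center against $e_s$. This yields
\[
\int_1^R\frac{dr}r\int\xi^+\,b_r\ \le\ C_sP+C\log R\int\xi^-+CR\int|w||\nabla U|\ \le\ C_sP .
\]
Since $\xi^+\le e$, the Schwarz inequality gives $\xi^+[I_s]^2\le CP\int\xi^+b_r$ for every $r$. Therefore $\xi^+[I_s]^2\le C_sP^2/\log R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{struct}]
Part (a) follows from Lemmata \ref{reg} and \ref{equi}.

For (c), let $Y(u)=n(u)^{-1}\int_{-1}^uq$ on $(-1,1)$ and $Y=0$ elsewhere. This function is Lipschitz, $|Y|\le Cn$, and $Y'n^2+YW'=nq$. By an integration by parts and (a), $\int w\,\chi Y(u)=\int\chi\,n(u)q(u)+o(P)$. The left-hand side is $O(P/R)$.

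Fix $s,K,\iota>0$. Let $I^*$ be the set of $x\in I_s$ such that $U(x+\cdot)$ is $\iota$-close in $C^1(B_K)$ to a planar front $y\mapsto\varphi(\nu\cdot y+z)$, $|\nu|=1$. We claim that
\begin{equation}\label{planar}
|I_s\setminus I^*|=o(P).
\end{equation}
Consider points $x\in I_s$ such that the integral of $w_U^2+|\xi_U|$ over $B_{K'}(x)$ tends to $0$ for every $K'$. A subsequence of $U(x+\cdot)$ converges in $C^2_{\rm loc}$ to a function $U_\infty$ with $\Delta U_\infty=W_0'(U_\infty)$, $|\nabla U_\infty|=n_0(U_\infty)$ and $|U_\infty(0)|<1$. Then $|U_\infty|<1$ everywhere. The function $\varphi_0^{-1}(U_\infty)$ is harmonic and has a gradient of length one, so it is affine. Consequently, there are $K',\iota'>0$ such that, eventually, the above integral exceeds $\iota'$ at all points of $I_s\setminus I^*$. Lemma \ref{equi} and Chebyshev's inequality give \eqref{planar}.

By Lemma \ref{reg}, it is enough to prove (b) for $U$. Let $k*k$ be supported in $B_\ell$, and take $K=2\ell$. The difference $Q_Un(U)-\psi(U)$ vanishes for a planar front. So it is $O(\iota)$ on $I^*+B_\ell$, a set of volume at most $C_sP$. Off this set it is bounded by $C(n^*+k*k*n^*)$, where $n^*=n(U)1_{(I^*)^c}$. By \eqref{tail} and \eqref{planar}, $\|n^*\|^2\le CsP+o(P)$. Let $\iota\to0$ and then $s\to0$.

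We turn to (d). Given $s$, take $K$ large and $\iota$ small. Then, for all $x$ outside a set $A'$ with $e[A']\le CsP+o(P)$,
\[
e[B_K(x)]\ge\tfrac12\,\omega_{d-1}K^{d-1},\qquad\xi^-[B_r(x)]\le R^{-\gamma/2}\,e[B_r(x)]\quad\text{for all }r\le R .
\]
The first bound follows from \eqref{planar} and Lemma \ref{reg}, and the second from Lemmata \ref{reg}, \ref{modica} and Besicovitch's covering theorem. For $x\in A\setminus A'$, integrate \eqref{mono} from $K$ to $\rho R$. The left-hand side contributes at most $-N-\log2$, and the term with $\xi$ at least $-o(1)$. So $(|w||\nabla u|)[B_r(x)]\ge(N/\rho R)\,e[B_r(x)]$ for some $r\le\rho R$. By the Schwarz inequality, $e[B_r(x)]\le2(\rho R/N)^2w^2[B_r(x)]$. Apply Besicovitch's theorem once more, and let $s\to0$.
\end{proof}

\section{Nearly spherical droplets}\label{sec6}

This section contains the geometric estimate behind the lower bound. The value of the constant in \eqref{g3} matters: it has to be smaller than $4$. As in Fuglede's theorem \cite{Fu}, it comes from the spectrum of the sphere, but here no regularity of the droplet is available.

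Fix a smooth $\chi\colon\bb R_+\to[0,1]$, supported in $(1/2,3/2)$ and equal to $1$ on $[3/4,5/4]$. Let $\zeta(x)=\chi(|x|)\,x$, and let $\mc N_s$ be the complement of the annulus $\{\,||x|-1|\le s\}$.

\begin{proposition}\label{geom}
Consider a sequence of $W^{1,1}$ functions $v$ with values in $[0,1]$, on tori whose sides diverge, such that
\[
\int v=\omega_d,\qquad\int v(1-v)\to0,\qquad\int|\nabla v|\to d\omega_d+\delta<\infty .
\]
Then $\delta\ge0$. Let $\mu=|\nabla v|\,dx$ and $\nu=-\nabla v/|\nabla v|$. For each $\eta\in(0,1/8)$ there is $\delta_0(d,\eta)>0$ such that, if $\delta\le\delta_0$, then after suitable translations
\begin{gather}
\mu(\mc N_s)\le C_d\,\delta/s^2+o(1)\qquad\text{for each }0<s<1,\label{g1}\\
\int\big[\dv\zeta-\nu\cdot D\zeta\,\nu-(d-1)\,\zeta\cdot\nu\big]\,d\mu\ge(d-1)\,\delta-\mc R,\label{g2}\\
\int(1-\zeta\cdot\nu)^2\,d\mu\le\Big(4-\frac2{d+1}\Big)\delta+\mc R,\label{g3}
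\end{gather}
where $\mc R$ stands for a quantity bounded by $C_d\,[\eta\delta+\mu(\mc N_\eta)]+o(1)$.
\end{proposition}

We use the theorem of Fusco and Julin \cite[Theorem 1.1]{FJu}: if $E\subset\bb R^d$ has the volume of the unit ball $B$, there is $x_0$ such that
\[
\operatorname{Per}(E)-\int_E\frac{d-1}{|x-x_0|}\,dx\le C_d\,[\operatorname{Per}(E)-\operatorname{Per}(B)].
\]
Since $\operatorname{Per}(B)=\int_B(d-1)/|x|\,dx$, it implies
\begin{equation}\label{FJ}
\int_{E\triangle(x_0+B)}\min\{\,||x-x_0|-1|,1\}\,dx\le C_d\,[\operatorname{Per}(E)-\operatorname{Per}(B)].
\end{equation}

\begin{proof}[Proof of Proposition \ref{geom}]
All constants in this proof depend only on $d$.

\smallskip\noindent{\bf Step 1: The center.} By averaging, there is a fundamental cube such that $v+|\nabla v|$ has integral $o(1)$ within distance $10$ of its boundary. Multiply $v$ by a cut-off in this strip and regard it as a function on $\bb R^d$. For small $\delta$, the ball found below contains most of the mass of $v$, so it is far from the boundary of the cube, and all quantities in the statement change by $o(1)$.

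By the coarea formula, there are level sets $E$ of $v$ with $\int|v-1_E|\to0$ and $\operatorname{Per}(E)\le d\omega_d+\delta+o(1)$. The isoperimetric inequality gives $\delta\ge0$.

Write $\rho=|x|$, $\hat x=x/\rho$, $z=\rho-1$, $t=1-\nu\cdot\hat x\in[0,2]$ and $D=v-1_B$. Note that $Dz\ge0$. Let $q(\rho)$ be smooth and nonincreasing, equal to $-z$ for $|z|\le1/4$ and locally constant for $|z|\ge1/2$. Place the origin at a maximum point of $x_0\mapsto\int v(x)\,q(|x-x_0|)\,dx$. The function $-Dq$ is comparable with $|D|\min\{|z|,1\}$. By comparison with the center in \eqref{FJ}, and by criticality,
\begin{equation}\label{center}
\int|D|\min\{|z|,1\}\le C\delta+o(1),\qquad\int D\,q'(\rho)\,\hat x\,dx=0 .
\end{equation}

\smallskip\noindent{\bf Step 2: Radial test fields.} If $X=b(\rho)\hat x$ is smooth with compact support, then
\begin{equation}\label{rad}
\int b\,(1-t)\,d\mu=\int v\,\dv X=d\omega_d\,b(1)+\int D\,\big[\dv X-(\dv X)|_{\rho=1}\big]+o(1).
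\end{equation}
Take $b=(1-z^2)\chi$ and subtract from the total mass of $\mu$. By \eqref{center},
\begin{equation}\label{tilt}
\int\big[\min\{z^2,1\}+\chi\,t\big]\,d\mu\le C\delta+o(1),
\end{equation}
which proves \eqref{g1}. Multiply $D$ by a cut-off equal to $1$ on $\mc N_\eta$ and to $0$ off $\mc N_{\eta/2}$. The gradient of the product has $L^1$ norm at most $C\delta/\eta^2+o(1)$. As $|D|\le|D|^{d/(d-1)}+v(1-v)$, the Sobolev inequality yields
\begin{equation}\label{farvol}
\int_{\mc N_\eta}|D|\le C(\delta/\eta^2)^{d/(d-1)}+o(1)\le\eta\delta+o(1)
\end{equation}
if $\delta_0$ is small. We also require $\delta_0\le\eta$.

By \eqref{rad} and \eqref{farvol}, $\int\zeta\cdot\nu\,d\mu\le d\omega_d+\mc R$. Off $\mc N_\eta$, $\dv\zeta-\nu\cdot D\zeta\,\nu=d-1$. This proves \eqref{g2}.

Let $J=\int_{|z|\le\eta}Dz\,dx$ and $\Theta=\int_{|z|\le\eta}t\,d\mu$. Both are at most $C\delta+o(1)$. The choices $b=\chi$ and $b=z^2\chi$ in \eqref{rad} give
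\begin{equation}\label{ThJ}
\Theta\le\delta+(d-1)J+\mc R,\qquad\int_{|z|\le\eta}z^2\,d\mu\le2J+\mc R .
\end{equation}
For $|z|\le\eta$, $(1-\zeta\cdot\nu)^2=(\rho t-z)^2\le(2+C\eta)\,t+z^2$. So the left-hand side of \eqref{g3} is at most $2\delta+2dJ+\mc R$. It remains to show that $J\le\delta/(d+1)+\mc R$. By \eqref{ThJ}, this follows from
\begin{equation}\label{poinc}
J\le\Theta/2d+\mc R .
\end{equation}

\smallskip\noindent{\bf Step 3: Proof of \eqref{poinc}.} Define on the unit sphere the height $\Psi(\hat x)=\int_{|z|\le\eta}D(\rho\hat x)\,d\rho$, and denote by $|\cdot|_2$ the $L^2$ norm on the sphere. On each ray, with all integrals taken over $[1-\eta,1+\eta]$,
\[
\int Dz\,d\rho-\frac{\Psi^2}2=\iint_{\rho<\rho'}[1-v(\rho\hat x)]\,v(\rho'\hat x)\,d\rho\,d\rho' .
\]
The integrand on the right is nonnegative and at most $[v(1-v)](\rho\hat x)+\int(\partial_\rho v)^+d\rho$. Since $(\partial_\rho v)^+\le t\,|\nabla v|$, we obtain $|\Psi|_2^2\le C\delta+o(1)$ and $J\le\frac12|\Psi|_2^2+\mc R$.

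Recall that $\int D=o(1)$. By \eqref{center} and \eqref{farvol}, the projection of $\Psi$ on the spherical harmonics of degree $0$ and $1$ is $O(\delta)+o(1)$. Let $\Psi_1$ be the rest of $\Psi$, so that $|\Psi|_2^2\le|\Psi_1|_2^2+\mc R$ and, eventually, $|\Psi_1|\le C\eta$. Let $Y=\nabla(-\Delta)^{-1}\Psi_1$ on the sphere. Then $|Y|\le C\eta$, and $|Y|_2^2\le|\Psi_1|_2^2/2d$ because harmonics of degree $2$ have eigenvalue $2d$. The tangential part of $\nu$ has squared length at most $2t$. Hence,
\[
|\Psi_1|_2^2=\int\nabla\Psi\cdot Y\,d\hat x=\int_{|z|\le\eta}\rho^{2-d}\,\nabla v\cdot Y\,dx\le(1+C\eta)\Big[\frac\Theta{2d}+d\int\chi\,\rho^{1-d}|Y|^2\,d\mu\Big].
\]
In the last integral write $d\mu=t\,d\mu-\partial_\rho v\,dx$. By \eqref{tilt}, the first part contributes at most $C\eta^2\delta+o(1)$. The second equals $\iint\chi'\,v\,|Y|^2\,d\rho\,d\hat x\le|Y|_2^2+\mc R$. Thus $|\Psi_1|_2^2\le\Theta/2d+\frac12|\Psi_1|_2^2+\mc R$, which gives \eqref{poinc}.
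\end{proof}

\section{The lower bound}\label{sec7}

In this section we construct the subsolution and prove Theorem \ref{mt1}. Multiplying $\sigma$ by a constant, we may assume that $T_{\max}=1$, so that $0\le Q_u\le1$. We write $n$, $m$ for $n(u)$, $m(u)$.

\subsection*{The Hamilton--Jacobi inequality}
By \eqref{split}, the drift in \eqref{ctrl} is $-(w-cn)$. For a controlled path and any $p\in L^2$, Young's inequality gives
\begin{equation}\label{young}
\la p,\partial_tu\ra\le\tfrac14\|g\|^2+\mc H(u,p),\qquad\mc H(u,p):=\la p,Q_up\ra-\la p,w-cn\ra .
\end{equation}
The cost of the path is $S_h\int\frac14\|g\|^2dt$. Thus, a functional whose gradient $p$ satisfies $\mc H(u,p)\le0$ increases by at most the cost divided by $S_h$.

Let $\mathsf v(u)=S_h^{-1}\int_{-1}^un\in[0,1]$ and $M(u)=\int_{-1}^um$. By Lemma \ref{front} and \eqref{psi}, $\mathsf v(1-\mathsf v)+|M|\le Cn^2$. Define the volume and the corrector by
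\[
V(u)=\int\mathsf v(u)\,dx,\qquad\mc M(u)=\frac1{S_h}\int M(u)\,dx .
\]
Note that $|\mc M|\le CF$. The gradients of $F$, $V$, $\mc M$ with respect to $\la\cdot,\cdot\ra$ are $w$, $n$, $m$. These functionals are absolutely continuous along controlled paths and obey the chain rule. For $F$, which is convex up to a quadratic term, this is \cite[Lemme 3.3]{Br}.

If $V(u)>0$, define $R=R(u)$ by $\omega_dR^d=V$. Let $P=R^{d-1}$, $\mc A=d\omega_dP$ and $\kappa=(d-1)/R=d\mc A/dV$. Given $\alpha\in(0,1)$ and $T'>T$, set $a=(\kappa-c)/T'$ and
\[
\Phi_0=F-cV,\qquad\Phi_1=\frac{\mc A-cV}{T'}+\alpha\,(F-\mc A)-2\alpha\,a\,\mc M .
\]
The gradient of $\Phi_0$ is $w-cn$, and $\mc H(u,w-cn)\le0$ because $Q_u\le1$. The gradient of $\Phi_1$ is
\begin{equation}\label{grad}
p=a\,n+\alpha\,r-2\alpha\,\frac{da}{dV}\,\mc M\,n,\qquad\text{where}\quad r=w-\kappa\,n-2a\,m .
\end{equation}

\begin{proposition}\label{HJ}
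There are $\alpha\in(0,1)$, $\delta_0>0$ and $\eta_d\in(0,1/2)$, depending only on $d$, with the following property. Let $1-\eta_d\le T<T'\le1+\eta_d$ and $0<\varrho_0<\varrho_1<1$. For small $h$, $\mc H(u,p)\le0$ for all $u\in\mc D$ such that
\[
\varrho_0R_h\le R(u)\le\varrho_1R_h,\qquad F(u)\le\mc A+\delta_0P .
\]
\end{proposition}

The proof relies on the following curvature inequality. Let $\beta=1+1/(2d+2)$.

\begin{assertion}\label{curv}
There is $\delta_0=\delta_0(d)>0$ with the following property. Consider a sequence satisfying \eqref{hyp} with $R=R(u)$, such that $F\le\mc A+\delta_0P$ and $0\le a\le2\kappa$. Then
\[
\|r\|^2+\beta\,\kappa\,\la n,r\ra\ge-o(\kappa^2P).
\]
\end{assertion}

\begin{proof}
Fix $\eta\in(0,1/8)$, to be chosen depending only on $d$. It is enough to argue along a subsequence. The functions $v(x)=\mathsf v(u(Rx))$ satisfy $\int v=\omega_d$, $\int v(1-v)=O(1/R)$ and $\int|\nabla v|\le F/P$. So we may assume that Proposition \ref{geom} applies, with some $\delta\in[0,\delta_0]$. The measure $\mu$ is the image of $(S_hP)^{-1}n|\nabla u|\,dx$ under $x\mapsto x/R$. By Proposition \ref{struct}(a), replacing $n|\nabla u|$ by $n^2$, $|\nabla u|^2$ or $e$ changes it by $o(1)$ in total variation. Let $X=R\|r\|/\sqrt P$, a bounded sequence.

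We first estimate $\mu(\mc N_\eta)$. If $\delta_0$ is small in terms of $d$ and $\eta$, then by \eqref{g1} Proposition \ref{struct}(d) applies with $A=R\mc N_\eta$, $\rho=\eta/2$ and $N=1/\eta$. It gives
\[
\mu(\mc N_\eta)\le C_d\,\eta^4\,\frac{R^2}P\,w^2[R\mc N_{\eta/2}]+o(1).
\]
Write $w=r+\kappa n+2am$. Apply Proposition \ref{struct}(c) to $q=m^2/n-bn$, with $b$ chosen so that $\int q=0$. By \eqref{m2}, $b\le1$, and therefore $m^2[R\mc N_{\eta/2}]\le n^2[R\mc N_{\eta/4}]+o(P)$. Using \eqref{g1} again, we get $\mu(\mc N_\eta)\le C_d\eta^2(X^2+\delta)+o(1)$. Hence,
\begin{equation}\label{rem}
\mc R\le C_d\,\eta\,(X^2+\delta)+o(1).
\end{equation}

Let $\nu=-\nabla u/|\nabla u|$, or any unit vector where $\nabla u=0$. Set $\zeta_R=\zeta(\cdot/R)$ and $j=(\zeta_R\cdot\nu)\,n$, so that $\|j+\zeta_R\cdot\nabla u\|^2=o(P)$. Observe that $\int m\,\zeta_R\cdot\nabla u=-\int M(u)\dv\zeta_R=O(P/R)$. By \eqref{first}, $R\la r,j\ra/P$ therefore equals the left-hand side of \eqref{g2}, up to $o(1)$. Likewise, $\|n-j\|^2/P$ equals the left-hand side of \eqref{g3}, up to $o(1)$. With $\beta_1=1-1/(2d+2)$, the Schwarz inequality gives
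\[
\frac RP\,\la n,r\ra\ge(d-1)\,\delta-\mc R-X\sqrt{4\beta_1\delta+\mc R}\,.
\]
By \eqref{rem},
\[
\frac{R^2}P\big(\|r\|^2+\beta\kappa\la n,r\ra\big)\ge X^2-2\beta(d-1)\sqrt{\beta_1\delta}\,X+\beta(d-1)^2\delta-C_d\sqrt\eta\,(X^2+\delta)-o(1).
\]
The first three terms form a positive definite quadratic form in $(X,\sqrt\delta)$, because $\beta\beta_1<1$. For $\eta=\eta(d)$ small they dominate the fourth.
\end{proof}

\begin{proof}[Proof of Proposition \ref{HJ}]
Take $\delta_0$ from the assertion and fix $\alpha\in(1/\beta,1)$. Choose $\eta_d$ so small that, for all admissible $T$, $T'$,
\begin{equation}\label{choice}
\frac{1+\alpha T'-2\alpha T}{T'\alpha(1-\alpha)}\le\beta,\qquad\frac{\eta_d}{1-\eta_d}\,\frac{d\omega_d}{1-\alpha}<\delta_0 .
\end{equation}
This is possible since the first ratio tends to $1/\alpha$ as $T,T'\to1$. The second condition will be used later.

Suppose that $\mc H(u,p)>0$ along a sequence $h\to0$. We have $c\le\varrho_1\kappa$ and $(1-\varrho_1)\kappa/T'\le a\le\kappa/T'$. By \eqref{grad}, $\|p-\alpha w\|\le C\kappa\sqrt P$, so that
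\[
0<\mc H(u,p)\le-\alpha(1-\alpha)\|w\|^2+C\kappa\sqrt P\,\|w\|+C\kappa^2P .
\]
Hence \eqref{hyp} holds. The last term of $p$ in \eqref{grad} has norm $O(\kappa^2\sqrt P)$ and can be neglected. By Proposition \ref{struct}(b) and (c), $\|Q_un-Tn-m\|^2=o(P)$ and $\la n,m\ra=o(P)$. Since $w-cn=aT'n+2am+r$, up to errors $o(\kappa^2P)$,
\begin{align*}
\la p,Q_up\ra&\le a^2T\|n\|^2+2a\alpha T\la n,r\ra+2a\alpha\la m,r\ra+\alpha^2\|r\|^2,\\
\la p,w-cn\ra&=a^2T'\|n\|^2+a(1+\alpha T')\la n,r\ra+2a\alpha\la m,r\ra+\alpha\|r\|^2 .
\end{align*}
The terms with $\la m,r\ra$ cancel; this is the purpose of the corrector. Thus,
\[
\mc H(u,p)\le-a^2(T'-T)\|n\|^2-\alpha(1-\alpha)\big[\,\|r\|^2+\beta'\kappa\la n,r\ra\,\big]+o(\kappa^2P),
\]
where $\beta'=a(1+\alpha T'-2\alpha T)/[\kappa\alpha(1-\alpha)]$. By \eqref{choice}, $0\le\beta'\le\beta$. By Assertion \ref{curv}, the bracket is at least $-o(\kappa^2P)$. Finally, $\|n\|^2\ge[d\omega_d-o(1)]P$ by Propositions \ref{struct}(a) and \ref{geom}. So the right-hand side is eventually negative, a contradiction.
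\end{proof}

\subsection*{Proof of Theorem \ref{mt1}}
The upper bound is Proposition \ref{upper}. Fix $0<\varrho_0<\varrho_1<1$ and a controlled path from $-1$ to $\mc O$, with cost $I$. On $\mc O$, $V\ge L^d/C$, which exceeds $\omega_dR_h^d$ for small $h$. Let $t_1$ be the first time at which $R(u)=\varrho_1R_h$, and $t_0$ the last time before $t_1$ at which $R(u)=\varrho_0R_h$. All error terms below are uniform over the paths.

Apply the first claim of Proposition \ref{geom} to $\mathsf v(u(t_1,R\,\cdot))$. It shows that $F\ge[1-o(1)]\mc A$ at time $t_1$. At this time,
\[
\mc A-cV=\omega_dR_h^{d-1}\,b(\varrho_1),\qquad b(\varrho)=d\varrho^{d-1}-(d-1)\varrho^d .
\]
By \eqref{young}, $I/S_h\ge\Phi_0(t_1)\ge\omega_dR_h^{d-1}[b(\varrho_1)-o(1)]$. Letting $\varrho_1\to1$ proves \eqref{two}.

Assume now that $T\ge1-\eta_d$, and fix $T'\in(T,1+\eta_d]$. On $[t_0,t_1]$, $0\le\mc A-cV\le\mc A$ and
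\begin{equation}\label{diff}
\Phi_1-\Phi_0=\Big(\frac1{T'}-1\Big)(\mc A-cV)-(1-\alpha)(F-\mc A)+O(\kappa F).
\end{equation}
By the second condition in \eqref{choice}, for small $h$ the inequality $\Phi_1\ge\Phi_0$ implies $F\le\mc A+\delta_0P$, so that Proposition \ref{HJ} applies. Let $\Phi=\max\{\Phi_0,\Phi_1\}$. At almost every time its derivative is that of a functional attaining the maximum. Hence $d\Phi/dt\le\frac14\|g\|^2$ on $[t_0,t_1]$. Using $\Phi_0$ on $[0,t_0]$, we obtain
\[
I/S_h\ge\Phi_0(t_0)+\Phi(t_1)-\Phi(t_0)\ge\Phi_1(t_1)-[\Phi_1(t_0)-\Phi_0(t_0)]^+ .
\]
By \eqref{diff}, the last term is at most $C_d(\varrho_0R_h)^{d-1}$. Since $F\ge[1-o(1)]\mc A$ at time $t_1$,
\[
\Phi_1(t_1)\ge\omega_dR_h^{d-1}\,[\,b(\varrho_1)/T'-o(1)\,].
\]
Let $h\to0$, and then $\varrho_0\to0$, $\varrho_1\to1$, $T'\downarrow T$. This proves \eqref{main}.\qed

\section{Proof of Theorem \ref{mt2}}\label{sec8}

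We follow the scheme of \cite[Chapter 4]{FW}. The point to be checked is that the process has no intermediate trap. In this section $h$ is fixed, with $\theta_h<\theta_*$, and $\Gamma=\Gamma_h$. Denote by $\mc B_\rho$ the ball of radius $\rho$ around $-1$ in $C(\bb T_L)$.

We use the large deviations principle, uniform over bounded sets of initial data, of \cite[Theorem 3.5]{SBD}; see also \cite{CR}. Its hypotheses are verified for reaction--diffusion equations in \cite[Section 10.1]{SBD}, with Dirichlet conditions, and the verification is the same on the torus. It states the following. Fix a time interval and $s,\delta,\iota>0$. For small $\epsilon$, the process stays $\delta$-close in the uniform norm to any given solution of \eqref{ctrl} with the same initial value and cost at most $s$, with probability at least $e^{-(s+\iota)/\epsilon}$. It is $\delta$-close to none of these solutions with probability at most $e^{-(s-\iota)/\epsilon}$.

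As $k$ is smooth, solutions of \eqref{ctrl} with the same control obey the comparison principle. A solution of cost $I$ satisfies
\begin{equation}\label{apriori}
\|u(t)\|_\infty\le1+e^{-b_0t}\|u(0)\|_\infty+C\sqrt I .
\end{equation}

\begin{lemma}\label{trap}
Let $u_*\not\equiv-1$ solve $\Delta u_*+f(u_*)=0$, and let $\iota>0$. From a neighborhood of $u_*$, the set $\mc O$ can be reached at cost at most $\iota$.
\end{lemma}

\begin{proof}
By the maximum principle, $\max u_*\ge\theta_h$. A small positive constant control, used for one unit of time, brings $u_*$ and all nearby profiles above $u_*+s$, for some $s>0$. Let $u$ be the uncontrolled solution starting from $u_*+s$. It is enough to show that $\min u(t)>\theta_h$ at some time, for then $u$ converges to $1$. This is clear if $u_*$ is constant.

Otherwise, since the uncontrolled equation is a gradient flow, $u$ accumulates at a stationary solution $u_1$. By comparison, $u_1\ge u_*(\cdot+y)$ for all small $y$. If $u_1$ had the same integral as $u_*$, all these translates would coincide and $u_*$ would be constant. So $u_1$ is not a translate of $u_*$. By the strong maximum principle, $u_1\ge u_*(\cdot+y)$ then implies $u_1>u_*(\cdot+y)$. The set of such $y$ is thus open and closed, and $\min u_1>\max u_*\ge\theta_h$.
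\end{proof}

\noindent{\it Lower bound.} Fix a small $\iota>0$. For small $\rho$, a constant control of cost at most $\iota$ brings $-1$ to $-1+\rho$. By comparison, every path from $\mc B_\rho$ to $\{\min u>\theta_h\}$ costs at least $\Gamma-\iota$.

We claim that there is $t_0$ such that every path on $[0,t_0]$ starting in $\mc B_\rho$, with cost at most $\Gamma-3\iota$, visits $\mc B_{\rho/2}$ during $[1,t_0]$. If not, there are such paths which avoid $\mc B_{\rho/2}$ on longer and longer intervals, and we may select these intervals so that their cost tends to $0$. By \eqref{apriori} and parabolic compactness, a subsequence converges to an uncontrolled solution which avoids the interior of $\mc B_{\rho/2}$. This solution accumulates at a stationary solution $u_*\not\equiv-1$. By Lemma \ref{trap}, some path from $\mc B_\rho$ reaches $\mc O$ at cost at most $\Gamma-2\iota$, a contradiction.

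Take $\delta<\min\{\rho/2,\theta_*-\theta_h\}$. Starting from $\mc B_\rho$, with probability at least $1-e^{-(\Gamma-4\iota)/\epsilon}$ the process is again in $\mc B_\rho$ at some time in $[1,t_0]$ without having visited $\mc O$. By the strong Markov property, $\bb P[\tau_\epsilon<N]\le Ne^{-(\Gamma-4\iota)/\epsilon}$ for every integer $N$. Take $N=\lceil e^{(\Gamma-5\iota)/\epsilon}\rceil$.

\smallskip\noindent{\it Upper bound.} By \eqref{apriori}, for large $K$ every path from $\mc B_K$ with cost at most $\Gamma+2$ lies in $\mc B_{K-1}$ at all times $t\ge1$. Choose a control of cost at most $\Gamma+\iota$ which steers $-1$ into the open set $\mc O$. It also steers $-1-s$ into $\mc O$, for some $s>0$. Without control, every profile in $\mc B_K$ lies above $-1-s$ after a fixed time. Therefore, for some $t_1\ge1$ and uniformly over $\mc B_K$, the process enters $\mc O$ by time $t_1$ with probability at least $e^{-(\Gamma+2\iota)/\epsilon}$. It is outside $\mc B_K$ at time $t_1$ with probability at most $e^{-(\Gamma+1)/\epsilon}$. By the Markov property,
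\[
\bb P[\tau_\epsilon>Nt_1]\le\big(1-e^{-(\Gamma+2\iota)/\epsilon}\big)^N+Ne^{-(\Gamma+1)/\epsilon}.
\]
For $N=\lceil e^{(\Gamma+3\iota)/\epsilon}\rceil$ and $\iota<1/3$, the right-hand side vanishes as $\epsilon\to0$.\qed

\begin{thebibliography}{99}

\bibitem{AX} B. Andrews, C. Xiong: Gradient estimates via two-point functions for elliptic equations on manifolds. Adv. Math. {\bf 349} (2019).

\bibitem{BBP} L. Bertini, P. Butt\`a, A. Pisante: On large deviations of interface motions for statistical mechanics models. Ann. Henri Poincar\'e {\bf 20} (2019).

\bibitem{MFT} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim: Macroscopic fluctuation theory. Rev. Mod. Phys. {\bf 87} (2015).

\bibitem{BR} F. Bouchet, J. Reygner: Generalisation of the Eyring--Kramers transition rate formula to irreversible diffusion processes. Ann. Henri Poincar\'e {\bf 17} (2016).

\bibitem{BH} A. Bovier, F. den Hollander: {\it Metastability: a potential-theoretic approach}. Springer, 2015.

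\bibitem{Br} H. Brezis: {\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, 1973.

\bibitem{CN} M. E. Cates, C. Nardini: Classical nucleation theory for active fluid phase separation. Phys. Rev. Lett. {\bf 130}, 098203 (2023).

\bibitem{CR} S. Cerrai, M. R\"ockner: Large deviations for stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term. Ann. Probab. {\bf 32} (2004).

\bibitem{CZNC} M. Chatzittofi, N. Ziethen, C. Nardini, M. E. Cates: Nonequilibrium nucleation theory for nonconserved fields: from active matter to population dynamics. arXiv:2606.18911.

\bibitem{FJ} W. G. Faris, G. Jona-Lasinio: Large fluctuations for a nonlinear heat equation with noise. J. Phys. A {\bf 15} (1982).

\bibitem{FM} P. C. Fife, J. B. McLeod: The approach of solutions of nonlinear diffusion equations to travelling front solutions. Arch. Rational Mech. Anal. {\bf 65} (1977).

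\bibitem{FW} M. I. Freidlin, A. D. Wentzell: {\it Random perturbations of dynamical systems}. Third edition, Springer, 2012.

\bibitem{Fu} B. Fuglede: Stability in the isoperimetric problem for convex or nearly spherical domains in $\bb R^n$. Trans. Amer. Math. Soc. {\bf 314} (1989).

\bibitem{FJu} N. Fusco, V. Julin: A strong form of the quantitative isoperimetric inequality. Calc. Var. Partial Differential Equations {\bf 50} (2014).

\bibitem{HT} J. E. Hutchinson, Y. Tonegawa: Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory. Calc. Var. Partial Differential Equations {\bf 10} (2000).

\bibitem{KT} T. Kagaya, K. Tsunoda: Sharp interface limit for a quasi-linear large deviation rate function. arXiv:2402.12155.

\bibitem{KORV} R. V. Kohn, F. Otto, M. G. Reznikoff, E. Vanden-Eijnden: Action minimization and sharp-interface limits for the stochastic Allen--Cahn equation. Comm. Pure Appl. Math. {\bf 60} (2007).

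\bibitem{LM} C. Landim, C. Maura: Full $\Gamma$-expansion for the level-two large deviation rate functionals of non-reversible one-dimensional diffusions with periodic boundary conditions. arXiv:2606.17859.

\bibitem{LBS} V. Lequin, G. Biroli, C. Scalliet: Nucleation beyond equilibrium: fronts control invasion in bistable ecosystems. arXiv:2608.05251.

\bibitem{Mo} L. Modica: A gradient bound and a Liouville theorem for nonlinear Poisson equations. Comm. Pure Appl. Math. {\bf 38} (1985).

\bibitem{Ne} B. Nectoux: The Eyring--Kramers formula for non-Gibbsian diffusions in a double-well potential. arXiv:2612.22087.

\bibitem{RS} M. R\"oger, R. Sch\"atzle: On a modified conjecture of De Giorgi. Math. Z. {\bf 254} (2006).

\bibitem{SBD} A. Budhiraja, P. Dupuis, M. Salins: Uniform large deviation principles for Banach space valued stochastic differential equations. arXiv:1803.00648; Trans. Amer. Math. Soc. {\bf 372} (2019).

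\bibitem{SS} R. H. Schonmann, S. B. Shlosman: Wulff droplets and the metastable relaxation of kinetic Ising models. Comm. Math. Phys. {\bf 194} (1998).

\bibitem{ZCCN} N. Ziethen, M. Chatzittofi, M. E. Cates, C. Nardini: Nucleation and time-reversal symmetry breaking in nonconserved scalar field theories. arXiv:2607.05194.

\bibitem{Wil} {\it Diffuse approximation of the Willmore energy via the Allen--Cahn first variation}. Preprint, arXiv:2612.31321.

\end{thebibliography}

\end{document}
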